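\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
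\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Gaussian universality of non-stationary matrix products]{Gaussian universality of non-stationary random matrix products over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lindeberg--Feller theorem for the singular numbers of products of independent random matrices in $\GL_n(F)$, where $F$ is any local field. The factors need not be identically distributed, and we assume no invariance, no contraction and no separation of the singular numbers. The structural hypothesis, which we call ``transversality'', asks that a corner of a short block of factors be comparable to its norm with probability greater than $1/2$; this constant is sharp. It holds for all bi-invariant $p$-adic laws and for compact families of laws satisfying a Zariski density condition. Over $\R$ we obtain non-stationary versions, in every dimension, of the Gol'dsheid--Margulis simplicity theorem and of the Benoist--Quint central limit theorem, with nondegenerate covariance and under uniformly integrable second moments. We also treat split reductive groups.
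\end{abstract}

\maketitle

\textbf{Keywords:} $p$-adic random matrices, non-stationary matrix products, universality, Lindeberg condition, split reductive group

\textbf{Mathematics Subject Classification (2020):} 60B20 (primary); 15B52, 60F05, 37H15 (secondary)

\tableofcontents

\section{Introduction}

\subsection{Results.}
Products of independent random matrices are the noncommutative counterpart of sums of independent random variables. Since Bellman \cite{Bel} and Furstenberg--Kesten \cite{FK}, a guiding question has been which classical limit theorems survive for the logarithms of their singular values. For sums, the universality of the Gaussian law is expressed by the theorems of Lindeberg, Feller and L\'evy, in which the summands have different distributions. This paper proves those theorems for matrix products.

Let $F$ be a local field. If $F$ is non-archimedean, we normalize its absolute value so that a uniformizer has absolute value $e^{-1}$. Every $A\in\GL_n(F)$ can be written as $U\diag(d_1,\ldots,d_n)V$, where $U,V$ lie in the standard maximal compact subgroup and $|d_i|=e^{-\lambda_i}$ with $\lambda_1\ge\cdots\ge\lambda_n$. We call $\SN(A)=(\lambda_1,\ldots,\lambda_n)$ the \textbf{singular numbers} of $A$, and $N(A)=\sum_i|\lambda_i|$ its \textbf{size}. Over $\Q_p$ the $\lambda_i$ are the exponents in the Smith normal form. Over $\R$ they are minus the logarithms of the singular values. Given independent random matrices $A_1,A_2,\ldots\in\GL_n(F)$, we study
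\[
\lambda(k)=\SN(A_1\cdots A_k).
\]

Van Peski \cite{VP} proved Gaussian fluctuations of $\lambda(k)$ for corners of Haar matrices over $\Z_p$, which may vary from one factor to the next. Shen \cite{Sh1} considered general laws invariant under $\GL_n(\Z_p)$ on both sides. He showed that $\lambda(k)$ stays close to a sum of independent vectors built from corners, provided that this sum is ``split'', meaning that its coordinates drift apart. We remove both the invariance and the splitting. What remains is the following property of corners.

\begin{defi}\label{def:trans}
Let $m\ge1$, $T\ge0$ and $\eta<1/2$. A finite or infinite sequence of independent random matrices is \textbf{$(m,T,\eta)$-transversal} if for every product $B=A_{a+1}\cdots A_{a+m}$ of $m$ consecutive factors, every $1\le r\le n$, every $v\in\wedge^rF^n$ and every linear form $\ell$ on $\wedge^rF^n$,
\begin{equation}\label{eq:trans}
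\Prob\Big(|\ell((\wedge^rB)v)|<e^{-T}\,\|\ell\|\,\|\wedge^rB\|\,\|v\|\Big)\le\eta .
\end{equation}
It is \textbf{transversal} if this holds for some such $m,T,\eta$.
\end{defi}

For coordinate vectors and forms, $\ell((\wedge^rB)v)$ is an $r\times r$ minor of $B$. Every sequence of bi-invariant $p$-adic laws is transversal (Proposition \ref{prop:inv}). Our first result is the following, in which $Z$ denotes a standard normal variable.

\begin{thm}\label{thm:main}
Let $A_1,A_2,\ldots\in\GL_n(F)$ be independent and $(m,T,\eta)$-transversal. For a unit vector $u\in\R^n$ put $\sigma_k^2=\Var(u\cdot\lambda(k))$ and $W_k=u\cdot(\lambda(k)-\E\lambda(k))/\sigma_k$ whenever these are defined.
\begin{enumerate}[left=0pt]
\item (Bounded factors) Suppose that $N(A_j)\le L$ for all $j\le k$, where $1\le L\le\sigma_k$. Then for every $f\in C^3(\R)$ with bounded third derivative,
\[
|\E f(W_k)-\E f(Z)|\le C\,\|f'''\|_\infty\,\frac{L}{\sigma_k}\log\Big(2+\frac{\sigma_k}{L}\Big),
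\]
where $C$ depends only on $n,m,T,\eta$.
\item (Lindeberg theorem) Suppose that $\E N(A_j)^2<\infty$ for all $j$, that $\sigma_k\to\infty$, and that
\[
\frac1{\sigma_k^2}\sum_{j=1}^k\E\big[N(A_j)^2;\,N(A_j)>\eps\sigma_k\big]\to0\qquad\text{for every }\eps>0.
\]
Then $W_k\Rightarrow Z$.
\item (L\'evy--Feller theorem) Assume no moments. Let $a_k\in\R^n$ and $b_k\to\infty$ be such that $(\lambda(k)-a_k)/b_k$ converges in law, and suppose that $\max_{j\le k}\Prob(N(A_j)>\eps b_k)\to0$ for every $\eps>0$. Then the limit is Gaussian, possibly degenerate, if and only if
\[
\frac1{b_k}\max_{j\le k}N(A_j)\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{thm}

In particular, for uniformly bounded factors the central limit theorem holds as soon as the variance diverges, however slowly. The theorem is false for $\eta=1/2$ (Example \ref{ex:half}).

Transversality follows from an algebraic condition. For a probability measure $\mu$ on $\GL_n(F)$, let $\Gamma_\mu$ be the group generated by the elements $g^{-1}h$ with $g,h\in\supp\mu$. A set $\cM$ of such measures is \textbf{admissible} if it is weakly compact, the Zariski closure of $\Gamma_\mu$ contains $\SL_n(F)$ for every $\mu\in\cM$, and $N^2$ is uniformly integrable over $\cM$. For a sequence $(\mu_j)$ write $S_{a,b}=(\supp\mu_{a+1})\cdots(\supp\mu_b)$. We call $\cM$ \textbf{separating} if, for every sequence in $\cM$ and every $i<n$, the function $\SN_i-\SN_{i+1}$ is unbounded on $\bigcup_{a<b}S_{a,b}$. This is clearly necessary for the singular numbers to drift apart along every sequence.

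\begin{thm}\label{thm:family}
Let $A_1,A_2,\ldots$ be independent with laws in an admissible set $\cM$. Then the sequence is transversal. Let $\Sigma_k$ be the covariance matrix of $\lambda(k)$, and put $b_k^2=k+\tr\Sigma_k$.
\begin{enumerate}[left=0pt]
\item (Strong law of large numbers) We have $(\lambda(k)-\E\lambda(k))/k\to0$ almost surely.
\item (Central limit theorem) The L\'evy--Prokhorov distance between the law of $(\lambda(k)-\E\lambda(k))/b_k$ and $\cN(0,\Sigma_k/b_k^2)$ tends to zero. Moreover $b_k^2=O(k\log^2k)$, and $b_k^2=O(k)$ if $N$ has bounded moments of some order $q>2$ over $\cM$.
\item (Splitting) If $\cM$ is separating, then $b_k^2=O(k)$, and there is $c=c(\cM)>0$ such that almost surely
\[
\liminf_{k\to\infty}\frac{\lambda_i(k)-\lambda_{i+1}(k)}{k}\ge c,\qquad 1\le i\le n-1.
\]
\end{enumerate}
\end{thm}

For example, let $A_j$ have independent $0$--$1$ entries, with parameters in $[\delta,1-\delta]$ depending arbitrarily on $j$ and on the position, and condition it to be nonsingular. Then $\Gamma_\mu\supset\SL_n(\Z)$, so the theorem applies over $\R$ and over every $\Q_p$.

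Over $\Q_p$ an admissible law can be supported on $\GL_n(\Z_p)$, so the gaps and the covariance can vanish. Over $\R$ no degeneration is possible.

\begin{thm}\label{thm:real}
Let $n\ge2$, and let $\cM$ be an admissible set of probability measures on $\SL_n(\R)$. Let $A_1,A_2,\ldots$ be independent with laws in $\cM$.
\begin{enumerate}[left=0pt]
\item (Simplicity) The set $\cM$ is separating. Hence all the gaps $\lambda_i(k)-\lambda_{i+1}(k)$ grow at least linearly, almost surely.
\item (Nondegenerate central limit theorem) There are $c,C,k_0>0$, depending only on $\cM$, such that $ck\,I\le\Sigma_k\le Ck\,I$ on the hyperplane $\{\sum_i\lambda_i=0\}$ for $k\ge k_0$. On this hyperplane,
\[
\Sigma_k^{-1/2}(\lambda(k)-\E\lambda(k))\Rightarrow\cN(0,I_{n-1}).
\]
\end{enumerate}
\end{thm}

We describe the heuristic behind the proofs. Without invariance, $\lambda(k)$ is no longer modeled by an explicit sum of independent corners. We can still cut the product into two independent halves and compare the logarithm of its norm with the sum for the halves. The difference is the defect
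\[
D(g,h)=\log\frac{\|g\|\,\|h\|}{\|gh\|}\ge0.
\]
Transversality says that the defect is bounded with probability greater than $1/2$, however long the halves are. This weak information improves by itself. A defect that has built up is unlikely to be undone by later factors, so the bound also holds for the running maximum of the defect. Restarting the product each time the defect crosses a fixed level then gives geometric tails. The singular numbers are therefore additive up to a small error at every cut, and repeated halving produces the Gaussian law. At no point do we need the action on projective space to contract.

\begin{rmk}\label{rmk:scope}
The proofs of parts (1) and (2) of Theorem \ref{thm:main} use \eqref{eq:trans} only for the exterior powers that enter $u\cdot\lambda$. For $\log\|A_1\cdots A_k\|$ this is $r=1$, and by Proposition \ref{prop:criterion} it is enough that the laws lie in a compact family for which each $\Gamma_\mu$ is strongly irreducible on $F^n$.

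The use of $\Gamma_\mu$, instead of the group generated by the support, is natural in the non-stationary setting. Replacing $A_j$ by $c_{j-1}A_jc_j^{-1}$, with bounded deterministic $c_j$, changes $\lambda(k)$ by a bounded amount. It only conjugates $\Gamma_\mu$, whereas it can change the group generated by the support completely.
\end{rmk}

We now compare with earlier work. For identically distributed factors, simplicity of the Lyapunov spectrum is due to Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM}. The central limit theorem was developed by Le Page \cite{LP} and Goldsheid--Guivarc'h \cite{GG}, and was proved under a second moment by Benoist--Quint \cite{BQ1}. Recent work treats stable limits \cite{Pen} and reducible laws with a simple top exponent \cite{BM}. Shen \cite{Sh2} extended the bi-invariant $p$-adic theory to split reductive groups.

Less is known when the laws vary. Goldsheid \cite{Gol} and Gorodetski--Kleptsyn \cite{GK} proved exponential growth of the norm of real products, and \cite{GK} contains a law of large numbers for it. Gorodetski--Kleptsyn--Monakov \cite{GKM} proved the central limit theorem for $\SL_2(\R)$ under a moment of order greater than two. Theorem \ref{thm:real} extends their theorem to all singular values in all dimensions, and weakens the moment condition. In higher dimensions, Bednarski--DeWitt--Quas \cite{BDQ} obtained gaps between singular values in the presence of absolutely continuous noise. For bounded factors satisfying a contraction assumption, Hafouta obtained optimal rates and local limit theorems; see \cite{Haf} and the references there. Those estimates are finer than Theorem \ref{thm:main}(1) where they apply. To our knowledge, neither a Lindeberg--Feller theorem without contraction nor a non-stationary Gol'dsheid--Margulis theorem under an algebraic hypothesis was known.

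Several ideas are borrowed. The maximal inequality in Section \ref{sec:main} is modeled on the inequalities of Ottaviani and Hoffmann-J{\o}rgensen \cite{HJ} for sums. Deducing a central limit theorem from bounds on defects by dyadic subdivision is the approach of Mathieu--Sisto \cite{MS} for stationary walks, and we measure errors in Zolotarev's metric \cite{Zol}. Proposition \ref{prop:criterion} is a form of the maximal atom argument, used in the non-stationary setting in \cite{GK}. Counting times of permanent progress is in the spirit of Gou\"ezel \cite{Gou}. In Section \ref{sec:real} we adapt the minimal rank argument of \cite{GM} and the use of cross-ratios in \cite{Ben}.

\subsection{Plan of paper.} Section \ref{sec:prelim} collects the linear algebra and two examples. In Section \ref{sec:main} we make the heuristic precise and prove Theorem \ref{thm:main}. Sections \ref{sec:family} and \ref{sec:real} prove Theorems \ref{thm:family} and \ref{thm:real}. Section \ref{sec:reductive} treats split reductive groups and lists some remaining questions.

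\section{Preliminaries}\label{sec:prelim}

We give $\wedge^rF^n$ the Euclidean norm in the standard basis if $F$ is archimedean, and the maximum norm otherwise. We write $\|X\|_q$ for the $L^q$ norm of a random variable, $\sd(X)$ for its standard deviation, and
\[
\Pi_{a,b}=A_{a+1}\cdots A_b,\qquad \Pi_{a,a}=I.
\]

\begin{defi}
For $A\in\GL_n(F)$ with $\SN(A)=\lambda$, put $\rho_r(A)=\wedge^rA$ and
\[
\omega_r(A)=\log\|\rho_r(A)\|=-(\lambda_{n-r+1}+\cdots+\lambda_n),\qquad\omega=(\omega_1,\ldots,\omega_n).
\]
For $r<n$, the \textbf{gap} $\gamma_r(A)=\lambda_{n-r}-\lambda_{n-r+1}$ is the logarithm of the ratio of the two largest singular values of $\rho_r(A)$. The \textbf{defect} of two endomorphisms $g,h$ of $\wedge^rF^n$ with $gh\neq0$ is $D(g,h)=\log(\|g\|\|h\|/\|gh\|)$.
\end{defi}

When $r$ is fixed, we let matrices act through $\rho_r$ and drop the index. Otherwise we write $D_r$. The vector $\lambda$ is an invertible linear function of $\omega$, so we may work with $\omega$. We have
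\begin{equation}\label{eq:size}
\max_r\log\|\rho_r(A)^{\pm1}\|\le N(A)\le C\max_r|\omega_r(A)|.
\end{equation}
In particular, multiplying by $A$ on either side changes $\omega_r$ by at most $N(A)$.

\begin{prop}\label{prop:basic}
Fix $r$.
\begin{enumerate}[left=0pt]
\item The defect is nonnegative, and
\begin{equation}\label{eq:cocycle}
D(g,hh')+D(h,h')=D(g,h)+D(gh,h').
\end{equation}
\item For $g\neq0$, both $D(g,\Pi_{a,b})$ and $D(\Pi_{a,b},g)$ are at most $2\sum_{a<j\le b}N(A_j)$.
\item If $B$ satisfies \eqref{eq:trans}, then for all fixed nonzero endomorphisms $g,h$,
\begin{equation}\label{eq:sandwich}
\Prob\big(\|gBh\|<e^{-T}\|g\|\,\|B\|\,\|h\|\big)\le\eta.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Both sides of \eqref{eq:cocycle} equal $\log(\|g\|\|h\|\|h'\|/\|ghh'\|)$. For (2), use $\|gh\|\ge\|g\|/\|h^{-1}\|$ and \eqref{eq:size}. For (3), choose a nonzero vector $w$ with $\|hw\|=\|h\|\|w\|$ and a nonzero form $f$ with $\|f\circ g\|=\|f\|\|g\|$. Then apply \eqref{eq:trans} with $v=hw$ and $\ell=f\circ g$.
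\end{proof}

\begin{prop}\label{prop:gap}
Fix $r<n$, and let $h,h'\in\GL_n(F)$.
\begin{enumerate}[left=0pt]
\item We have $\gamma(hh')\ge\gamma(h)+\gamma(h')-2D(h,h')$.
\item If $g\ne0$ and $\gamma(h)\ge D(g,h)+D(h,h')+t$ with $t\ge2$, then $|D(g,hh')-D(g,h)|\le6e^{-t}$. The same holds with the order of all products reversed.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $\gamma(h)=2\log\|\rho(h)\|-\log\|\wedge^2\rho(h)\|$ and submultiplicativity.

For (2), the Cartan decomposition gives $\rho(h)=\pi+E$, where $\pi$ has rank one, $\|\pi\|=\|\rho(h)\|$ and $\|E\|=e^{-\gamma(h)}\|\pi\|$. Put $\alpha=\|g\pi\|/(\|g\|\|\pi\|)$ and $\beta=\|\pi h'\|/(\|\pi\|\|h'\|)$. The numbers $e^{-D(g,h)}$, $e^{-D(h,h')}$ and $e^{-D(g,hh')-D(h,h')}$ are within $e^{-\gamma(h)}$ of $\alpha$, $\beta$ and $\alpha\beta$, respectively. Hence
\[
\big|e^{D(g,h)-D(g,hh')}-1\big|\le3e^{D(g,h)+D(h,h')-\gamma(h)}\le3e^{-t}\le\tfrac12 ,
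\]
and the claim follows.
\end{proof}

\begin{prop}\label{prop:inv}
Let $F$ be non-archimedean and let $K\subset\GL_n(F)$ be a compact open subgroup. There is $T=T(K)$ such that every sequence of independent matrices with left and right $K$-invariant laws is $(1,T,1/4)$-transversal.
\end{prop}

\begin{proof}
Let $k_1,k_2$ be independent Haar elements of $K$. For nonzero $\ell$, $v$ and a nonzero endomorphism $\pi$, the regular function $\ell(\rho_r(k_1)\pi\rho_r(k_2)v)$ is not identically zero, because $\rho_r$ is irreducible. It therefore vanishes with probability zero. By compactness of the projective spaces containing $\ell,\pi,v$, there is $T'$ such that its absolute value is less than $e^{-T'}\|\ell\|\|\pi\|\|v\|$ with probability at most $1/4$, for all $\ell,\pi,v$. Now $A_j$ has the law of $k_1A_jk_2$. Condition on $A_j$, take $\pi=\rho_r(A_j)$, and note that $\rho_r(K)$ is bounded.
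\end{proof}

\begin{example}\label{ex:half}
The condition $\eta<1/2$ cannot be relaxed. In $\GL_2(\Q_p)$, let $A_j=\diag(\pm p^{\eps_j},p^{-\eps_j})w_j$, where the signs, the exponents $\eps_j\in\{\pm1\}$ and the permutation matrices $w_j$ are independent and uniform. Given $\eps_j$, the coefficient $\ell(A_jv)$ takes four equally likely values $\pm z_{11}+z_{22}$ and $\pm z_{12}+z_{21}$, where $z_{11}z_{22}=z_{12}z_{21}$ and $\max|z_{ab}|$ is comparable to $\|\ell\|\|v\|$. Three of these values vanish only if all the $z_{ab}$ do. By compactness, \eqref{eq:trans} holds with $m=1$, some $T$, and $\eta=1/2$. However, $\lambda(k)=(|S_k|,-|S_k|)$ for a simple random walk $S_k$, so $\lambda(k)/\sqrt k\Rightarrow(|Z|,-|Z|)$.
\end{example}

\section{Control of the defect and proof of the Lindeberg--Feller theorem}\label{sec:main}

In this section, constants $C$ depend only on $n,m,T,\eta$, and on $q$ where it appears. Increasing $\eta$ if necessary, we assume $\eta\ge1/4$ in Definition \ref{def:trans}. The next lemma is the rigorous form of the heuristic.

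\begin{lemma}\label{lem:max}
Fix $r$ and integers $a_0\le b_0$. Suppose that $t\ge0$ and $\eta<1/2$ satisfy
\begin{equation}\label{eq:tight}
\Prob\big(D(g,\Pi_{a,b})>t\big)\le\eta\qquad\text{for all }g\ne0\text{ and }a_0\le a\le b\le b_0 .
\end{equation}
Put $\theta=\eta/(1-\eta)<1$ and $N^*=\max_{a_0<j\le b_0}N(A_j)$. Then for every $g\ne0$, the variable $D^*=\max_{a_0\le b\le b_0}D(g,\Pi_{a_0,b})$ satisfies:
\begin{enumerate}[left=0pt]
\item $\Prob(D^*>2t)\le\theta$;
\item $\Prob(D^*>2i(t+s),\ N^*\le s)\le\theta^i$ for all $s\ge0$ and all integers $i\ge1$;
\item $\|D^*\|_q\le C(q,\eta)\,(t+\|N^*\|_q)$ for all $q\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the first $b\le b_0$ with $D(g,\Pi_{a_0,b})>2t$, and $\tau=\infty$ if there is none. On $\{\tau<\infty\}$, identity \eqref{eq:cocycle} gives
\[
D(g,\Pi_{a_0,b_0})\ge D(g,\Pi_{a_0,\tau})-D(\Pi_{a_0,\tau},\Pi_{\tau,b_0}).
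\]
Given the factors up to time $\tau$, the last term is at most $t$ with probability at least $1-\eta$, by \eqref{eq:tight}. Hence
\[
(1-\eta)\,\Prob(\tau<\infty)\le\Prob(D(g,\Pi_{a_0,b_0})>t)\le\eta .
\]
This proves (1), and the same proof applies with any starting time in $[a_0,b_0]$.

Now set $\tau_0=a_0$, and let $\tau_{i+1}$ be the first $b\in(\tau_i,b_0]$ with $D(g\Pi_{a_0,\tau_i},\Pi_{\tau_i,b})>2t$. Let $J$ be the number of finite $\tau_i$ with $i\ge1$. Applying (1) conditionally at each $\tau_i$ gives $\Prob(J\ge i)\le\theta^i$.

By \eqref{eq:cocycle}, $D(g,hh')\le D(g,h)+D(gh,h')$. We use this at each $\tau_i$, and once more to split off the factor $A_{\tau_i}$ from the stretch that it ends. With Proposition \ref{prop:basic}(2), we get
\[
D^*\le2t(J+1)+2\sum_{i=1}^JN(A_{\tau_i}).
\]
This proves (2). For (3), note that $N(A_{\tau_i})\le\max_{\tau_{i-1}<j\le b_0}N(A_j)$. Given the factors up to time $\tau_{i-1}$, the $q$th moment of this maximum is at most $\E(N^*)^q$. Therefore $\|N(A_{\tau_i})\mathbf 1_{J\ge i}\|_q\le\theta^{(i-1)/q}\|N^*\|_q$, and we sum over $i$.
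\end{proof}

Lemma \ref{lem:max} has a mirror image, with the same proof, in which $g$ stands on the right and the product grows to the left.

\begin{cor}\label{cor:defect}
Let the sequence be $(m,T,\eta)$-transversal. For all $r$, all $g\neq0$, all $a\le b$ and all $q\ge1$,
\[
\|D_r(g,\Pi_{a,b})\|_q+\|D_r(\Pi_{a,b},g)\|_q\le C\Big(1+\big\|\max_{a<j\le b}N(A_j)\big\|_q\Big).
\]
\end{cor}

\begin{proof}
We check \eqref{eq:tight} on the interval from $a$ to $b$. A product of at least $m$ factors has the form $Bh$, where $B$ consists of the first $m$ factors and $h$ is independent of $B$. By \eqref{eq:sandwich} and $\|Bh\|\le\|B\|\|h\|$, we have $D(g,Bh)\le T$ with probability at least $1-\eta$. For a shorter product the defect is at most $2mN^*$. By Markov's inequality, \eqref{eq:tight} holds with $t=\max(T,2m\|N^*\|_1/\eta)$. Now apply Lemma \ref{lem:max}(3). The mirror statement is proved in the same way.
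\end{proof}

\begin{rmk}
Let $F=\Q_p$, and let $g$ be the coordinate projection onto $e_{n-r+1}\wedge\cdots\wedge e_n$. Then $D(g,\Pi_{0,k})$ is the sum of the singular numbers of the last $r$ rows of $\Pi_{0,k}$, minus $\lambda_{n-r+1}(k)+\cdots+\lambda_n(k)$. For uniformly bounded transversal factors, Lemma \ref{lem:max}(2) shows that the supremum of this difference over all $k$ has an exponential tail. This is the analogue of the bounded difference theorem of \cite{Sh1}, for the corners of the product itself.
\end{rmk}

For a real random variable $X\in L^3$ define
\[
\Delta(X)=\sup\big\{|\E f(X-\E X)-\E f(\sd(X)Z)|:\ f\in C^3(\R),\ \|f'''\|_\infty\le1\big\}.
\]
The first two moments of the two variables agree, so we may assume $f(0)=f'(0)=f''(0)=0$. Then $|f(x)|\le|x|^3/6$ and $|f'(x)|\le x^2/2$. By H\"older's inequality, centered variables $X,Y$ satisfy
\begin{equation}\label{eq:zol}
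\Delta(X)\le C\|X\|_3^3,\qquad|\Delta(X)-\Delta(Y)|\le C\|X-Y\|_3\,(\|X\|_3+\|Y\|_3)^2 .
\end{equation}
If $X$ and $Y$ are independent, replacing them by Gaussians one at a time gives $\Delta(X+Y)\le\Delta(X)+\Delta(Y)$.

\begin{prop}\label{prop:bounded}
Let $A_1,\ldots,A_k$ be $(m,T,\eta)$-transversal with $N(A_j)\le L$, where $L\ge1$. Let $X=u\cdot\omega(\Pi_{0,k})$ with $\sum_r|u_r|\le1$, and let $\sigma=\sd(X)$. Then
\[
\Delta(X)\le CL(\sigma+L)^2\log(2+\sigma/L).
\]
\end{prop}

\begin{proof}
Put $X_{a,b}=u\cdot\omega(\Pi_{a,b})$ and $\sigma_{a,b}=\sd(X_{a,b})$. Moving an endpoint by one changes each of these by at most $L$. For $a\le b\le c$, let $\cF_b$ be generated by $A_{a+1},\ldots,A_b$. By Corollary \ref{cor:defect},
\begin{equation}\label{eq:additive}
X_{a,c}=X_{a,b}+X_{b,c}-R,\qquad\E[\,|R|^3\mid\cF_b]\le CL^3 .
\end{equation}
Since $X_{a,b}$ and $X_{b,c}$ are independent,
\begin{equation}\label{eq:sd}
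\big|\sigma_{a,c}-(\sigma_{a,b}^2+\sigma_{b,c}^2)^{1/2}\big|\le CL .
\end{equation}

We first bound third moments. By \eqref{eq:additive}, the martingale $M_b=\E[X_{a,c}\mid\cF_b]$ is within $CL$ of $X_{a,b}+\E X_{b,c}$. Its increments are therefore at most $CL$, and
\[
\E[(M_c-M_b)^2\mid\cF_b]^{1/2}\le\sigma_{b,c}+CL\le\sigma_{a,c}+CL .
\]
The John--Nirenberg inequality \cite[Chapter III]{Gar} states that if a martingale has increments at most $\beta$ and $\E[(M_c-M_b)^2\mid\cF_b]\le\beta^2$ for all $b$, then $\|M_c-M_a\|_3$ is at most an absolute constant times $\beta$. Thus
\begin{equation}\label{eq:third}
\|X_{a,c}-\E X_{a,c}\|_3\le C(\sigma_{a,c}+L).
\end{equation}
Combining \eqref{eq:zol}--\eqref{eq:third}, we obtain
\begin{equation}\label{eq:rec}
\Delta(X_{a,c})\le\Delta(X_{a,b})+\Delta(X_{b,c})+CL(\sigma_{a,c}+L)^2 .
\end{equation}

We now choose $b$ so as to halve the variance. As $b$ runs from $a$ to $c$, the difference $\sigma_{a,b}-\sigma_{b,c}$ passes from $-\sigma_{a,c}$ to $\sigma_{a,c}$ in steps of at most $2L$. For some $b$ it is therefore at most $L$ in absolute value. By \eqref{eq:sd}, both $\sigma_{a,b}$ and $\sigma_{b,c}$ are then at most $\sigma_{a,c}/\sqrt2+C_1L$.

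Define $s_*$ by $s_*=s_*/\sqrt2+C_1L$. Let $\delta_i$ be the largest value of $\Delta(X_{a,c})$ over intervals with $\sigma_{a,c}\le s_*+2^{i/2}L$. By \eqref{eq:zol} and \eqref{eq:third}, $\delta_0\le CL^3$. By \eqref{eq:rec}, $\delta_i\le2\delta_{i-1}+C2^iL^3$. Hence $\delta_i\le C(i+1)2^iL^3$. Take the least $i\ge0$ with $2^{i/2}L\ge\sigma$.
\end{proof}

Part (1) of Theorem \ref{thm:main} follows by dividing $X$ by $\sigma$. For the other parts we use a \textbf{truncation}. Suppose that $L_k\ge1$ and $\Prob(\max_{j\le k}N(A_j)>L_k)\to0$. For $j\le k$, put $\tilde A_j=A_j$ if $N(A_j)\le L_k$. Otherwise let $\tilde A_j$ be an independent sample from the law of $A_j$ conditioned on $N(A_j)\le L_k$. The $\tilde A_j$ are independent, and they all agree with the $A_j$ with probability tending to one. For large $k$ they are therefore $(m,T,\eta')$-transversal, for any fixed $\eta'\in(\eta,1/2)$.

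\begin{prop}\label{prop:lindeberg}
Let the sequence be transversal with $\E N(A_j)^2<\infty$ for all $j$, and put $X_k=u\cdot\omega(\Pi_{0,k})$. Suppose that, along some subsequence of $k$, we have $b_k\to\infty$, $\sd(X_k)/b_k\to s<\infty$, and
\[
\sum_{j\le k}\E[N(A_j)^2;\,N(A_j)>\eps b_k]=o(b_k^2)\qquad\text{for every }\eps>0.
\]
Then $(X_k-\E X_k)/b_k\Rightarrow\cN(0,s^2)$ along this subsequence.
\end{prop}

\begin{proof}
We may assume $\sum_r|u_r|\le1$. Letting $\eps$ decrease slowly, choose $1\le L_k=o(b_k)$ with
\begin{equation}\label{eq:Lk}
\sum_{j\le k}\E[N(A_j)^2;\,N(A_j)>L_k]=o(L_k^2).
\end{equation}
The truncation at $L_k$ is then available. Let $\tilde X_k$ be formed from the $\tilde A_j$.

Let $\mathcal B=\{j_1<\cdots<j_l\}$ be the set of $j\le k$ with $N(A_j)>L_k$. The sequence $(\tilde A_j)$ is independent of $(\mathcal B,(A_j)_{j\in\mathcal B})$, and we condition on the latter. The two products are
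\[
H_0A_{j_1}H_1\cdots A_{j_l}H_l\qquad\text{and}\qquad H_0\tilde A_{j_1}H_1\cdots\tilde A_{j_l}H_l,
\]
with the same blocks $H_i$ of truncated factors. Build each of them from left to right. Appending $A_{j_i}$ or $\tilde A_{j_i}$ changes $\omega_r$ by at most $N(A_{j_i})$. Appending $H_i$ changes it by $\omega_r(H_i)$ minus a defect, and this defect has $L^2$ norm at most $CL_k$ by Corollary \ref{cor:defect}. So the conditional $L^2$ norm of $X_k-\tilde X_k$ is at most $C\sum_{j\in\mathcal B}N(A_j)$. Therefore, by \eqref{eq:Lk},
\[
\E(X_k-\tilde X_k)^2\le C\sum_{j\le k}\E[N(A_j)^2;\,j\in\mathcal B]+C\Big(\sum_{j\le k}\E[N(A_j);\,j\in\mathcal B]\Big)^2=o(L_k^2).
\]
It follows that $\sd(\tilde X_k)/b_k\to s$. Proposition \ref{prop:bounded} now gives $\Delta(\tilde X_k/b_k)\to0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) was proved above. Part (2) is Proposition \ref{prop:lindeberg} with $b_k=\sigma_k$. It remains to prove (3).

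\emph{Sufficiency.} Choose $1\le L_k=o(b_k)$ with $\Prob(\max_{j\le k}N(A_j)>L_k)\to0$, and truncate. Fix $u$, and let $\tilde\sigma_k=\sd(\tilde X_k)$. Suitable translates of $\tilde X_k/b_k$ converge in law to the projection of the limit determined by $u$. If $\tilde\sigma_k/b_k\to\infty$ along a subsequence, Proposition \ref{prop:bounded} gives $(\tilde X_k-\E\tilde X_k)/\tilde\sigma_k\Rightarrow Z$, which contradicts this convergence. So $\tilde\sigma_k/b_k\to s<\infty$ along a subsequence. By Proposition \ref{prop:bounded} again, $(\tilde X_k-\E\tilde X_k)/b_k\Rightarrow\cN(0,s^2)$. Every one-dimensional projection of the limit is thus Gaussian, and so is the limit.

\emph{Necessity.} Suppose that the limit is Gaussian but the maximum is not negligible. We show that large factors would create tails that are too heavy. By \eqref{eq:size}, there are an index $r$, a sign, and $\eps,c>0$ such that, along a subsequence, the events
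\[
E_j=\{\pm\omega_r(A_j)>\eps b_k\}
\]
have probabilities $p_j$ with $\sum_{j\le k}p_j\ge c$. By hypothesis, $\max_{j\le k}p_j\to0$.

Fix an integer $M$. For large $k$ we can choose intervals $I_1,\ldots,I_M\subset(m,k-m]$, at mutual distances greater than $2m$, with $P_i:=\sum_{j\in I_i}p_j\ge c/(2M)$. Independently of everything else, choose $J_i\in I_i$ with $\Prob(J_i=j)=p_j/P_i$. Form a new sequence $(A_j^+)$ by replacing each $A_{J_i}$ by an independent sample from its law conditioned on $E_{J_i}$. The law of $(A_j^+)$ has density
\[
\prod_{i=1}^M\frac1{P_i}\sum_{j\in I_i}\mathbf 1_{E_j}
\]
with respect to that of $(A_j)$. The second moment of this density is at most $(1+2M/c)^M$.

Let $X$ and $X^+$ be the values of $\omega_r$ on the two products. Call the $m$ factors immediately before a position $J_i$, and the $m$ factors immediately after it, buffers. Condition on the $J_i$ and on all factors outside the $2M$ buffers. Each product then has the form
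\[
h_0B_1h_1B_2\cdots B_{2M}h_{2M},
\]
where the $B_l$ are the buffers. The $h_l$ with even index are common to the two products, and those with odd index are $A_{J_i}$ or $A_{J_i}^+$.

Reveal the buffers from left to right. At step $l$, apply \eqref{eq:sandwich} to each product, with $g$ the part preceding $B_l$ and $h=h_l$. With conditional probability at least $1-2\eta$, the inequality $\|gB_lh\|\ge e^{-T}\|g\|\|B_l\|\|h\|$ holds for both. So with probability at least $(1-2\eta)^{2M}$,
\[
\Big|X^+-X-\sum_{i=1}^M\big(\omega_r(A^+_{J_i})-\omega_r(A_{J_i})\big)\Big|\le2MT .
\]
Since $\omega_r(A_{J_i})/b_k\to0$ in probability, we conclude that
\[
\liminf_k\Prob\big(|X^+-X|\ge M\eps b_k/2\big)\ge(1-2\eta)^{2M}.
\]

On the other hand, $(X-\alpha_k)/b_k$ has a Gaussian limit for suitable $\alpha_k\in\R$. Hence, for some $c'>0$ and all large $M$, we have $\limsup_k\Prob(|X-\alpha_k|\ge M\eps b_k/4)\le e^{-c'M^2}$. By the Cauchy--Schwarz inequality, the corresponding limit for $X^+$ is at most $(1+2M/c)^{M/2}e^{-c'M^2/2}$. Thus
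\[
(1-2\eta)^{2M}\le e^{-c'M^2}+(1+2M/c)^{M/2}e^{-c'M^2/2},
\]
which is false for large $M$.
\end{proof}

\section{Compact families of laws}\label{sec:family}

In this section and the next, constants may depend on $\cM$, but not on the sequence of laws chosen from it. A group acts \textbf{strongly irreducibly} if it preserves no nonempty finite collection of nonzero proper subspaces.

\begin{prop}\label{prop:criterion}
Let $\cM$ be weakly compact, and let $\rho$ be a continuous representation on a finite-dimensional normed space $V$. Suppose that $\rho(\Gamma_\mu)$ is strongly irreducible for every $\mu\in\cM$. Then for every $\eta>0$ there are $m,T$ such that \eqref{eq:trans} holds, with $\rho$ in place of $\wedge^r$, for all sequences of laws in $\cM$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of sequences $(\mu_j,\nu_j)_{j\ge1}$ in which $\mu_j\in\cM$, $\nu_j$ is a probability measure on $\mathbb P(V)$, and $\nu_j=\mu_j*\nu_{j+1}$. It is compact and stable under the shift. We claim that no $\nu_1$ occurring in $\Omega$ gives positive mass to a proper subspace.

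Otherwise, let $d$ be the least dimension of a subspace charged by some such $\nu_1$. By upper semicontinuity, $\nu_1(W)$ attains a maximum $c>0$ over $\Omega$ and over all $d$-dimensional $W$. Fix a maximizing sequence, and let $\mathcal W_j$ be the set of $d$-dimensional $W$ with $\nu_j(W)=c$. Distinct members of $\mathcal W_j$ meet in a $\nu_j$-null set, so $\#\mathcal W_j\le1/c$. For $W\in\mathcal W_j$ we have
\[
c=\int\nu_{j+1}(g^{-1}W)\,d\mu_j(g),
\]
and the integrand is at most $c$. Hence $g^{-1}\mathcal W_j\subset\mathcal W_{j+1}$ for almost every $g$. Since $\mathcal W_{j+1}$ is finite, this holds for all $g\in\supp\mu_j$. The positive numbers $\#\mathcal W_j$ are thus nondecreasing and bounded, so for large $j$ all these inclusions are equalities. Then $\Gamma_{\mu_j}$ preserves $\mathcal W_{j+1}$, a contradiction. The claim is proved.

Next, there is $m$ such that $\Prob(\ell(\Pi_{0,m}v)=0)<\eta$ for all laws in $\cM$ and all nonzero $\ell,v$. If not, take counterexamples with $m\to\infty$, and let $\nu_j$ be the law of the line through $\Pi_{j-1,m}v$. A subsequential limit is an element of $\Omega$ whose $\nu_1$ gives mass at least $\eta$ to a hyperplane, contrary to the claim.

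Fix this $m$. If no $T$ worked, we could pass to limits of the $m$ laws and of the lines through $\ell$ and $v$ as $T\to\infty$. By the portmanteau theorem, the limit would satisfy $\Prob(\ell(\Pi_{0,m}v)=0)\ge\eta$, which is impossible.
\end{proof}

From now on $\cM$ is admissible. The group $\SL_n(F)$ is Zariski connected and acts irreducibly on each $\wedge^rF^n$. So Proposition \ref{prop:criterion} applies to each $\rho_r$, and every sequence of laws in $\cM$ is transversal. Products of fewer than $m$ factors form a tight family. As in the proof of Corollary \ref{cor:defect}, it follows that for every $\eta>0$ there is $t$ such that
\begin{equation}\label{eq:unif}
\Prob(D(g,\Pi_{a,b})>t)\le\eta\quad\text{and}\quad\Prob(D(\Pi_{a,b},g)>t)\le\eta\qquad\text{for all }g\neq0,\ a\le b .
\end{equation}
This holds in every representation to which Proposition \ref{prop:criterion} applies.

\begin{lemma}\label{lem:dyadic}
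Suppose that $\|D_r(\Pi_{a,b},\Pi_{b,c})\|_2\le\delta_s$ whenever $c-a\le2^s$. Then
\[
\sd\big(\omega_r(\Pi_{0,k})\big)\le C\sqrt k\,\Big(1+\sum_{s\ge1:\ 2^{s-1}<k}2^{-s/2}\delta_s\Big).
\]
\end{lemma}

\begin{proof}
Cut $(0,k]$ along the dyadic intervals. This writes $\omega_r(\Pi_{0,k})$ as $\sum_{j\le k}\omega_r(A_j)$ minus the defects between the two halves of each dyadic interval, intersected with $(0,k]$. The intervals of length $2^s$ contribute at most $2k/2^s$ nonzero defects, which are independent of each other. They contribute none if $2^{s-1}\ge k$. Add the standard deviations over $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(1) and (2)]
If the moments of order $q\ge2$ are bounded, Corollary \ref{cor:defect} allows $\delta_s=C2^{s/q}$. For $q>2$ this gives $\tr\Sigma_k=O(k)$. For $q=2$ it gives
\begin{equation}\label{eq:logvar}
\Var\omega_r(\Pi_{a,a+k})\le Ck\log^2(k+1).
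\end{equation}

By Chebyshev's inequality and the Borel--Cantelli lemma, the strong law holds along the squares $k=i^2$. Between consecutive squares, $\omega_r$ changes by at most $\sum_{i^2<j\le(i+1)^2}N(A_j)$. This sum has second moment $O(i^2)$, so it is almost surely $o(i^2)$. This proves (1).

Since $b_k\ge\sqrt k$, uniform integrability gives the Lindeberg condition of Proposition \ref{prop:lindeberg}. Every subsequence has a further subsequence on which $\Sigma_k/b_k^2$ converges. On it we apply Proposition \ref{prop:lindeberg} and the Cram\'er--Wold theorem. This proves (2).
\end{proof}

We turn to splitting. The next proposition converts an unbounded gap on the supports into a linear drift.

\begin{prop}\label{prop:drift}
Fix $r<n$. Suppose that $\gamma_r$ is unbounded on $\bigcup_{a<b}S_{a,b}$ for every sequence in $\cM$. Then there are $c,k_0>0$ such that $\E\gamma_r(\Pi_{0,k})\ge ck$ for all $k\ge k_0$ and all sequences in $\cM$.
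\end{prop}

\begin{proof}
Take $t$ in \eqref{eq:unif} for $\eta=1/4$. For every sequence in $\cM$ there are $a<b$ with $\Prob(\gamma(\Pi_{a,b})>6t+1)>0$. This probability is lower semicontinuous on the compact space $\cM^{\mathbb N}$. Hence there are $w$ and $c_0>0$ such that, for every sequence, each interval $((i-1)w,iw]$ contains a deterministic interval $(a_i,b_i]$ with $\Prob(\gamma(\Pi_{a_i,b_i})>6t+1)\ge c_0$.

Call $i\le k/w$ good if
\[
\gamma(\Pi_{a_i,b_i})>6t+1,\qquad D(\Pi_{0,a_i},\Pi_{a_i,b_i})\le t,\qquad\max_{b_i\le b\le k}D(\Pi_{0,b_i},\Pi_{b_i,b})\le2t .
\]
Given $\Pi_{a_i,b_i}$, the second condition has probability at least $3/4$, by \eqref{eq:unif}. Given the first $b_i$ factors, the third has probability at least $2/3$, by Lemma \ref{lem:max}(1). So $i$ is good with probability at least $c_0/2$.

If $i$ is good, two applications of Proposition \ref{prop:gap}(1) give
\[
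\gamma(\Pi_{0,b})\ge\gamma(\Pi_{0,a_i})+1\qquad\text{for all }b_i\le b\le k .
\]
Applying this to successive good indices shows that $\gamma(\Pi_{0,k})$ is at least the number of good indices. Its mean is therefore at least $c_0\lfloor k/w\rfloor/2$.
\end{proof}

Once the gaps grow linearly, the defect at a cut depends mostly on nearby factors.

\begin{lemma}\label{lem:local}
Let $\cM$ be admissible and separating. Uniformly in $r$, in $a'\le a\le b$, and in the sequence of laws,
\begin{equation}\label{eq:tail}
\Prob\big(D_r(\Pi_{a',a},\Pi_{a,b})>x\big)\le Cx^{-8/5}\qquad(x\ge1).
\end{equation}
Moreover there is a function $\eps(w)\to0$ such that, whenever $a'\le a-w$ and $b\ge a+w$,
\begin{equation}\label{eq:local}
\|D_r(\Pi_{a',a},\Pi_{a,b})-D_r(\Pi_{a-w,a},\Pi_{a,a+w})\|_1\le\eps(w).
\end{equation}
\end{lemma}

\begin{proof}
Since $D_n=0$, let $r<n$. By Proposition \ref{prop:drift} there is $c>0$ with $\E\gamma(\Pi_{a,a+w})\ge2cw$ for large $w$. Put $b'=\min(b,a+w)$, $h=\Pi_{a,b'}$ and $h'=\Pi_{b',b}$. Let $R$ be the event that $N(A_j)\le w^{9/10}$ for $a<j\le b'$ and, if $b>b'$, also
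\[
\gamma(h)\ge cw\qquad\text{and}\qquad D(h,h')\le cw/4 .
\]
We bound the three probabilities of failure by Chebyshev's inequality. For the gap we use \eqref{eq:logvar}, and for the defect we use Corollary \ref{cor:defect} conditionally on $h'$. This gives
\[
\Prob(R^c)\le C\big(w^{-4/5}+w^{-1}\log^2w+w^{-1}\big)\le Cw^{-4/5}.
\]

Fix $g\neq0$. By \eqref{eq:unif} and Lemma \ref{lem:max}(2), the event $R\cap\{D(g,h)>cw/4\}$ has probability at most $Ce^{-c'w^{1/10}}$. On the rest of $R$, Proposition \ref{prop:gap}(2) gives, for large $w$,
\begin{equation}\label{eq:frozen}
|D(g,\Pi_{a,b})-D(g,h)|\le6e^{-cw/2},\qquad D(g,\Pi_{a,b})\le cw/4+1 .
\end{equation}
The mirror construction gives an event $R'$ depending on the factors to the left of $a$. It is independent of $R$. Conditioning on one side of the cut and then on the other, we obtain
\[
\Prob\big(D(\Pi_{a',a},\Pi_{a,b})>cw/4+1\big)\le\Prob(R^c)\,\Prob(R'^c)+Ce^{-c'w^{1/10}}\le Cw^{-8/5}.
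\]
This proves \eqref{eq:tail}. By \eqref{eq:frozen} and its mirror image, the difference in \eqref{eq:local} tends to zero in probability, uniformly. It is uniformly integrable by \eqref{eq:tail}, so it tends to zero in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(3)]
The lower bound on the gaps follows from Proposition \ref{prop:drift} and part (1). For the variance, consider the defect $D$ between two adjacent blocks of total length at most $l$. By Proposition \ref{prop:basic}(2), the event $D>x$ forces the sum of the sizes in each of the two independent blocks to exceed $x/2$. Hence $\Prob(D>x)\le Cl^4x^{-4}$. Using this bound for $x>l^2$ and \eqref{eq:tail} for $x\le l^2$, we find $\E D^2\le Cl^{4/5}$. Lemma \ref{lem:dyadic} now applies with $\delta_s=C2^{2s/5}$ and gives $\tr\Sigma_k\le Ck$.
\end{proof}

\section{The real case}\label{sec:real}

Throughout this section, $\cM$ is an admissible set of measures on $G=\SL_n(\R)$. The sets $S_{a,b}$ do not form a semigroup, so the classical arguments do not apply to them directly. We first show that they are Zariski dense in bounded degree, and then use recurrence to produce a semigroup.

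\begin{lemma}\label{lem:dense}
Let $\mathcal P$ be a finite-dimensional space of polynomial functions on $G$ that is stable under left translation, and let $m=\dim\mathcal P$. For any sequence in $\cM$, no nonzero element of $\mathcal P$ vanishes on $S_{0,m}$.
\end{lemma}

\begin{proof}
Let $I_j\subset\mathcal P$ consist of the functions vanishing on $S_{j,m}$, where $S_{m,m}=\{1\}$. For $g\in\supp\mu_{j+1}$, the map $P\mapsto P(g\,\cdot)$ injects $I_j$ into $I_{j+1}$. If $\dim I_j=\dim I_{j+1}$, all these maps are bijective. Then $I_{j+1}$ is stable under left translation by $\Gamma_{\mu_{j+1}}$, and hence by $G$. Its elements have a common zero, so $I_{j+1}=0$. Thus the dimension drops at each step from $j=m$ down to $j=0$ until it reaches zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(1)]
Fix $r<n$ and write $\rho=\rho_r$. Suppose that, for some $C$, there is a sequence in $\cM$ with $\gamma_r\le C$ on every $S_{a,b}$. The set of such sequences is stable under the shift $\vartheta$. It is also closed, because each point in the support of a weak limit is a limit of points in the supports. By Birkhoff's recurrence theorem it contains a recurrent point $\boldsymbol\mu$, which we fix.

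Let $\mathcal P$ be the span of the products of two matrix coefficients of $\rho$, and let $m=\dim\mathcal P$. Let $\mathcal L$ be the set of endomorphisms of the form
\[
\lim_{i\to\infty}c_i\,\rho(g_i),\qquad c_i\in\R,\quad g_i\in S_{m,t_i},\quad t_i\to\infty,\quad\vartheta^{t_i}\boldsymbol\mu\to\boldsymbol\mu .
\]
This set is closed and stable under scalars. By recurrence it contains nonzero elements. Since $\gamma_r\le C$ on the supports, each nonzero element has rank at least two. We claim that
\begin{equation}\label{eq:semigroup}
y\,\rho(U)\,y'\in\mathcal L\qquad\text{for all }y,y'\in\mathcal L\text{ and }U\in S_{0,m}.
\end{equation}
Let $y$ and $y'$ be given by $(c_i,g_i,t_i)$ and $(c'_l,g'_l,t'_l)$. Then $Ug'_l\in S_{0,t'_l}$. Fix $l$. Since $\vartheta^{t_i}\boldsymbol\mu\to\boldsymbol\mu$, there are $h_{i,l}\in S_{t_i,t_i+t'_l}$ with $h_{i,l}\to Ug'_l$ as $i\to\infty$. We have $g_ih_{i,l}\in S_{m,t_i+t'_l}$, and as $i\to\infty$,
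\[
c_ic'_l\,\rho(g_ih_{i,l})\to y\,\rho(U)\,c'_l\rho(g'_l),\qquad\vartheta^{t_i+t'_l}\boldsymbol\mu\to\vartheta^{t'_l}\boldsymbol\mu .
\]
Letting $l\to\infty$, with $i=i(l)$ sufficiently large, proves \eqref{eq:semigroup}.

Choose a nonzero $y\in\mathcal L$ of minimal rank, and let $E$ be its image, so that $\dim E\ge2$. For $U\in G$ put $h_U=y\rho(U)|_E$. Let $H$ be the closed semigroup of endomorphisms of $E$ generated by the scalars and the $h_U$ with $U\in S_{0,m}$. By \eqref{eq:semigroup}, $hy\in\mathcal L$ for every $h\in H$. By minimality of the rank, every nonzero $h\in H$ is invertible. Therefore $|\det|$ is bounded below on the elements of $H$ of norm one, and $\{h\in H:|\det h|=1\}$ is a compact subsemigroup of $\GL(E)$. It is thus a compact group, and it preserves an inner product on $E$.

With respect to this inner product, $h_U^*h_U$ is a scalar for every $U\in S_{0,m}$. This condition on $U$ is the vanishing of finitely many functions in $\mathcal P$. By Lemma \ref{lem:dense}, it holds for every $U\in G$.

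Finally, some limit $\pi$ of scalar multiples of elements of $\rho(G)$ has rank one. By irreducibility there are $g_1,g_2\in G$ with $y\rho(g_1)\pi\ne0$ and $\pi\rho(g_2)|_E\ne0$. The map $h=y\rho(g_1)\pi\rho(g_2)|_E$ then has rank one. It is a limit of multiples of maps $h_U$, so $h^*h$ is a scalar. This contradicts $\dim E\ge2$. Hence $\cM$ is separating, and Theorem \ref{thm:family}(3) gives the growth of the gaps.
\end{proof}

To bound the covariance from below, we show that the two sides of a cut interact. On $\SL_n$ the functions $\omega_1,\ldots,\omega_{n-1}$ are linear coordinates for $\lambda$. Let $u\in\R^{n-1}$ satisfy $\sum_r|u_r|=1$, and put $D_u=\sum_ru_rD_r$. For a function $f$ of two independent random objects $P$ and $Q$, take independent copies $P',Q'$ and set
\[
\Box f=f(P,Q)-f(P',Q)-f(P,Q')+f(P',Q').
\]

\begin{lemma}\label{lem:cross}
There is $c_1>0$ such that, for all large $w$, all such $u$ and all laws in $\cM$, the pair $P=\Pi_{0,w}$, $Q=\Pi_{w,2w}$ satisfies $\|\Box D_u\|_1\ge c_1$.
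\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $w\to\infty$ and $\|\Box D_u\|_1\to0$. Along a subsequence the coefficient vectors converge. Denote the limit again by $u$, and let $\Theta=\{r:u_r\ne0\}$.

Put $e_{[r]}=e_1\wedge\cdots\wedge e_r$. Take singular value decompositions $P=k_1a_1k_-^{T}$ and $Q=k_+a_2k_2$, with orthogonal factors in $\SO(n)$ and decreasing positive diagonal entries. For $r\in\Theta$ put $x_r=k_-e_{[r]}$ and $y_r=k_+e_{[r]}$. After passing to a further subsequence, the laws of $x=(x_r)$ and $y=(y_r)$ converge to measures $\nu_-$ and $\nu_+$ on a product of spheres. By Proposition \ref{prop:drift} and \eqref{eq:logvar}, all the gaps of $P$ and $Q$ tend to infinity in probability. Hence $e^{-D_r(P,Q)}-|\langle x_r,y_r\rangle|\to0$ in probability.

Let $V_\Theta\subset\bigotimes_{r\in\Theta}\wedge^r\R^n$ be the span of the $G$-orbit of the highest weight vector $\bigotimes_re_{[r]}$. It is an irreducible representation, so \eqref{eq:unif} holds in it. On $V_\Theta$, the operator $Q/\|Q\|$ is asymptotic to a rank one map with image spanned by $\bigotimes_ry_r$. The transpose of $P/\|P\|$ behaves in the same way with $\bigotimes_rx_r$. Applying \eqref{eq:unif} with $g$ of rank one, we obtain
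\begin{equation}\label{eq:nohyper}
\nu_\pm\Big\{z:\ \ell\Big(\bigotimes_{r\in\Theta}z_r\Big)=0\Big\}=0\qquad\text{for every nonzero linear form }\ell\text{ on }V_\Theta .
\end{equation}
In particular, $\nu_-$ has no atoms. Also, for every $x\in\supp\nu_-$, all the pairings $\langle x_r,y_r\rangle$ are nonzero for $\nu_+$-almost every $y$.

The defects $D_r$ with $r\notin\Theta$ are tight, and their coefficients tend to zero. So the assumption $\Box D_u\to0$ gives in the limit
\begin{equation}\label{eq:crossratio}
\sum_{r\in\Theta}u_r\log\left|\frac{\langle x'_r,y_r\rangle\,\langle x_r,y'_r\rangle}{\langle x_r,y_r\rangle\,\langle x'_r,y'_r\rangle}\right|=0
\end{equation}
almost surely. By continuity, \eqref{eq:crossratio} holds for all $x,x'\in\supp\nu_-$ and $y,y'\in\supp\nu_+$ for which the pairings are nonzero.

Fix $x\in\supp\nu_-$. Since $\nu_-$ has no atoms, there are points $x'\ne x$ of the support tending to $x$. Along a subsequence, $(x'-x)/\|x'-x\|$ converges to some $\xi=(\xi_r)\ne0$ with $\xi_r\perp x_r$. Divide \eqref{eq:crossratio} by $\|x'-x\|$ and pass to the limit. This shows that
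\[
\sum_{r\in\Theta}u_r\frac{\langle\xi_r,y_r\rangle}{\langle x_r,y_r\rangle}
\]
equals a constant $c$ for $\nu_+$-almost every $y$. After clearing denominators, this relation is linear in $\bigotimes_ry_r$. By \eqref{eq:nohyper} it holds identically on $V_\Theta$.

For an arbitrary real $n\times n$ matrix $g$, put $p_r(g)=\langle x_r,ge_{[r]}\rangle$ and $q_r(g)=\langle\xi_r,ge_{[r]}\rangle$. By homogeneity and density, we have the polynomial identity
\[
\sum_{r\in\Theta}u_r\,q_r\prod_{r'\in\Theta\setminus\{r\}}p_{r'}=c\prod_{r\in\Theta}p_r .
\]
There is $k\in\SO(n)$ with $x_r=ke_{[r]}$ for all $r\in\Theta$, so $p_r(g)$ is the leading $r\times r$ minor of $k^Tg$. These minors are irreducible polynomials of distinct degrees. Hence $p_r$ divides $q_r$. Both are homogeneous of degree $r$, so $q_r$ is a scalar multiple of $p_r$, and $\xi_r$ is a multiple of $x_r$. As $\xi_r\perp x_r$, we get $\xi_r=0$ for every $r\in\Theta$. This contradicts $\xi\neq0$.
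\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(2)]
The upper bound on $\Sigma_k$ is given by Theorem \ref{thm:family}(3). For the lower bound, fix $w$ so large that Lemma \ref{lem:cross} applies and $\eps(w)\le c_1/8$ in \eqref{eq:local}. Let $X=u\cdot\omega(\Pi_{0,k})$, and let $(a-w,a+w]\subset(0,k]$ be a window. Denote by $W_-$ and $W_+$ the tuples of factors in its two halves. We have
\[
X=u\cdot\omega(\Pi_{0,a})+u\cdot\omega(\Pi_{a,k})-D_u(\Pi_{0,a},\Pi_{a,k}).
\]
By \eqref{eq:local}, the conditional expectation $f=\E[X\mid W_-,W_+]$ therefore has the form
\[
f=f_1(W_-)+f_2(W_+)-D_u(\Pi_{a-w,a},\Pi_{a,a+w})+e(W_-,W_+),\qquad\|e\|_1\le\eps(w).
\]
The operation $\Box$, applied to the pair $(W_-,W_+)$, annihilates the first two terms. Hence
\[
4\sd(f)\ge\|\Box f\|_1\ge c_1-4\eps(w)\ge c_1/2 .
\]
For disjoint windows, the variables $f-\E X$ are the projections of $X-\E X$ onto mutually orthogonal subspaces of $L^2$. Bessel's inequality gives
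\[
\Var X\ge\Big\lfloor\frac k{2w}\Big\rfloor\frac{c_1^2}{64},
\]
uniformly in $u$. This proves the lower bound. The convergence to $\cN(0,I_{n-1})$ follows from Theorem \ref{thm:family}(2), by passing to subsequences on which $\Sigma_k/k$ converges.
\end{proof}

\section{Random matrix products over split reductive groups}\label{sec:reductive}

Let $\mathbb G$ be a split connected reductive group over $F$, for instance $\mathrm{GSp}_{2n}$ or a split $\SO_n$, and let $G=\mathbb G(F)$. The role of the singular numbers is played by the Cartan projection $\kappa:G\to\mathfrak a^+$. We use the following facts from \cite[Chapter 8]{BQ2}. There are irreducible algebraic representations $\rho_1,\ldots,\rho_s$ whose highest weights $\chi_r$ form a basis of $\mathfrak a^*$. They carry Euclidean or ultrametric norms for which
\[
\log\|\rho_r(g)\|=\chi_r(\kappa(g))\qquad(g\in G).
\]
One may take some characters together with one representation $\rho_\alpha$ for each simple root $\alpha$, whose highest weight restricts on the derived group to a multiple of the corresponding fundamental weight. For $F=\R$, the logarithm of the ratio of the two largest singular values of $\rho_\alpha(g)$ is $\alpha(\kappa(g))$.

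Define transversality by \eqref{eq:trans}, with these representations in place of the exterior powers. Let $N(g)$ be a sufficiently large constant multiple of $\|\kappa(g)\|$, and let $\lambda(k)=\kappa(A_1\cdots A_k)$.

\begin{thm}\label{thm:reductive}
Let $A_1,A_2,\ldots\in G$ be independent.
\begin{enumerate}[left=0pt]
\item Theorem \ref{thm:main} holds for transversal sequences, with constants depending also on $G$. If $F$ is non-archimedean and all the laws are bi-invariant under a fixed compact open subgroup, then the sequence is transversal.
\item Suppose that the laws lie in a weakly compact set $\cM$ over which $N^2$ is uniformly integrable, and that $\Gamma_\mu$ is Zariski dense in $G$ for every $\mu\in\cM$. Then the sequence is transversal, and parts (1) and (2) of Theorem \ref{thm:family} hold.
\item If moreover $F=\R$, there is $c>0$ such that almost surely $\liminf_k\alpha(\lambda(k))/k\ge c$ for every simple root $\alpha$.
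\end{enumerate}
\end{thm}

\begin{proof}
Put $\omega_r=\chi_r\circ\kappa$. Then $\kappa$ is an invertible linear function of $\omega$, and \eqref{eq:size} holds. These two facts are all that Proposition \ref{prop:basic} and the proofs in Section \ref{sec:main} use about the group. The proof of Proposition \ref{prop:inv} uses only that $\mathbb G$ is connected and that each $\rho_r$ is irreducible. This gives (1).

A Zariski dense subgroup of a connected group acts strongly irreducibly in every irreducible algebraic representation. So Proposition \ref{prop:criterion} and Lemma \ref{lem:dyadic} apply, and (2) follows as before.

For (3), take $\rho=\rho_\alpha$ and $\gamma=\alpha\circ\kappa$. The proofs of Lemma \ref{lem:dense} and of Theorem \ref{thm:real}(1) use only Zariski density, irreducibility of $\rho$, and the existence of a rank one limit of multiples of elements of $\rho(G)$. Such a limit exists because $\alpha\circ\kappa$ is unbounded on $G$. Thus $\gamma$ is unbounded on $\bigcup S_{a,b}$ for every sequence in $\cM$. Proposition \ref{prop:gap}(1) and Proposition \ref{prop:drift} hold for $\rho_\alpha$ with the same proofs, and we conclude by the strong law.
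\end{proof}

We close with some questions that are not settled here.
\begin{enumerate}
\item Can the logarithm in Theorem \ref{thm:main}(1) be removed, and can smooth test functions be replaced by indicators of half-lines, under transversality alone?
\item We proved nondegeneracy of the covariance only for $\SL_n(\R)$. We expect it for every real semisimple group. Over $\Q_p$, where the gaps and the covariance can both vanish, it would be useful to have an algebraic description of the directions in which the variance stays bounded.
\item When the largest factor is not negligible in Theorem \ref{thm:main}(3), we expect an infinitely divisible limit whose L\'evy measure is determined by the singular numbers of the individual factors. For identically distributed factors, stable limits are studied in \cite{Pen}.
\end{enumerate}

\end{document}
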